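\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\G}{\mathcal G}
\newcommand{\Wr}{\,{\rm Wr}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Condensed subgroups of wreath products: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Osin proved that the unrestricted wreath product of a non-abelian group and an infinite finitely generated group has a \emph{condensed} subgroup: a finitely generated subgroup each of whose markings is a non-trivial limit of its other markings. We give a short, self-contained proof, in which the relations of two markings are compared by permuting finitely many coordinates of the base group.
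\end{abstract}

\section{Introduction}

A \emph{marking} of a group $G$ is a finite tuple $A$ that generates $G$. The pairs $(G,A)$, taken up to isomorphisms respecting the tuples, form the space $\G$ of finitely generated marked groups. Two points of $\G$ are close when they satisfy the same short relations. The points represented by markings of a single group $G$ make up its \emph{isomorphism class} $[G]$.

\begin{defn}[Osin \cite{Osi1}]
We call a finitely generated group $G$ \emph{condensed} when no point of the subspace $[G]\subseteq\G$ is isolated.
\end{defn}

Such groups obstruct classification: the isomorphism relation on a closed union of isomorphism classes in $\G$ is non-smooth precisely when one of these classes is that of a condensed group \cite[Proposition 2.7]{Osi1}. Early examples came from the work of Nekrashevych \cite{Nek} and Williams \cite{Wil}. More recently, Osin found finitely presented examples among HNN-extensions \cite{Osi3}, and Kharlampovich, Miasnikov, and Osin found a center-by-metabelian one \cite{KMO}.

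This note gives a new proof of the main theorem of \cite{Osi2}.

\begin{thm}[Osin]\label{main}
For every non-abelian group $B$ and every infinite finitely generated group $H$, some subgroup of the unrestricted wreath product $B\Wr H$ is condensed.
\end{thm}

Its principal application in \cite{Osi2} concerns groups satisfying a law.

\begin{cor}[Osin]\label{var}
If a variety $\mathcal U$ is not abelian and a variety $\mathcal V$ is not locally finite, then some group in $\mathcal{UV}$ is condensed. In particular, a condensed group can have finite exponent.
\end{cor}

The only earlier proof of Theorem \ref{main} that we know of is the original one, and we use the same family of subgroups. Each is generated by $H$, a function $a_1$ supported at the identity, and a function $b_S$ supported on a set $S\subseteq H$. Osin obtains new markings by conjugating $b_S$. To show that they accumulate, he proves that the marked group depends continuously on $S$, as long as $S$ ranges over sets whose right orbit is dense in $2^H$. This takes a computation of exponent sums and separate arguments for coordinates near to and far from the identity. He also needs a set whose left and right orbits are both dense, which he gets from topological transitivity and the Baire category theorem.

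We conjugate $a_1$ instead and leave $b_S$ alone. Suppose that $S$ looks the same in a large neighborhood of the new supporting point as it does around the identity. Then the value of a given word changes only by a permutation of the coordinates of $B^H$, and a permutation cannot create or destroy a relation. This observation (Lemma \ref{key}) is the new ingredient. It replaces the continuity argument and removes the need for two-sided dynamics. It also proves more: $S$ only has to be non-isolated in its right orbit, and no density is required (Proposition \ref{crit} and Remark \ref{ternary}).

Section 2 fixes the notation and reduces the problem to a single marking. Section 3 contains the proof of Theorem \ref{main}, which relies on no outside results.

\section{Preliminaries}

\paragraph{2.1. Marked groups.}
Let $\G_m$ consist of the pairs $(G,A)$ in which $A$ is a marking of $G$ of length $m$; two pairs are identified if a group isomorphism carries one tuple to the other. For a group word $w$ in $m$ letters, $w(A)$ denotes its value on $A$. In Grigorchuk's topology \cite{Gri}, a basic neighborhood of $(G,A)$ is given by a finite set of words and consists of all $(G',A')$ such that
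$$
w(A')=1\iff w(A)=1
$$
for every $w$ in this set. Thus $(G_k,A_k)\to (G,A)$ means that, for each word $w$, the conditions $w(A_k)=1$ and $w(A)=1$ are equivalent once $k$ is large enough. Appending $1$ to a tuple embeds $\G_m$ in $\G_{m+1}$ as a clopen subset, and $\G$ is the union of these spaces.

The next lemma is a restatement of \cite[Corollary 6.1]{Osi1}. We include a direct proof.

\begin{lem}\label{one}
Let $Z, Z_1, Z_2,\ldots$ be markings of $G$ of the same length. If $(G,Z_k)\to (G,Z)$ and $(G,Z_k)\ne (G,Z)$ for all $k$, then $G$ is condensed.
\end{lem}

\begin{proof}
Let $A$ be any marking of $G$. Choose tuples of words $p$ and $q$ with $A=p(Z)$ and $Z=q(A)$, and put $A_k=p(Z_k)$. For large $k$, the finitely many relations $Z=q(p(Z))$ also hold for $Z_k$. Then $Z_k=q(A_k)$, so $A_k$ is a marking of $G$. Since $w(A_k)=w(p(Z_k))$ for every word $w$, we have $(G,A_k)\to (G,A)$. Moreover, $(G,A_k)\ne (G,A)$, because an automorphism taking $A$ to $A_k$ would take $Z=q(A)$ to $Z_k=q(A_k)$. Hence $(G,A)$ is not isolated in $[G]$.
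\end{proof}

\paragraph{2.2. Wreath products.}
We write $B\Wr H=B^H\rtimes H$, where $B^H$ is the group of all maps $H\to B$ and $(hfh^{-1})(x)=f(h^{-1}x)$. For $c\in B$ and $T\subseteq H$, let $c_T\in B^H$ be equal to $c$ on $T$ and to $1$ elsewhere. We abbreviate $c_{\{x\}}$ to $c_x$. In this notation,
\begin{equation}\label{conj}
hc_Th^{-1}=c_{hT}\qquad\text{for all } h\in H.
\end{equation}
More generally, any permutation $\pi$ of the set $H$ defines an automorphism $f\mapsto f\circ\pi^{-1}$ of $B^H$, which sends $c_T$ to $c_{\pi(T)}$.

\section{Constructing condensed subgroups}

\paragraph{3.1. Recurrent subsets.}
Call a subset $S$ of a group $H$ \emph{recurrent} if, for every finite $F\subseteq H$, there is $h\in H$ such that
\begin{equation}\label{rec}
Sh^{-1}\cap F=S\cap F\qquad\text{and}\qquad Sh^{-1}\ne S.
\end{equation}
To obtain such a set, we use the standard device of writing down all finite patterns side by side.

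\begin{lem}\label{exist}
Every countably infinite group $H$ has a recurrent subset.
\end{lem}

\begin{proof}
Enumerate all pairs $(E_i,F_i)$ of finite sets with $E_i\subseteq F_i\subseteq H$. Choose $g_1,g_2,\ldots\in H$ in turn so that the sets $F_ig_i$ are pairwise disjoint; at each step only finitely many elements are forbidden. The set $S=\bigcup_i E_ig_i$ satisfies $Sg_i^{-1}\cap F_i=E_i$ for all $i$. In particular, given a finite $F\subseteq H$ and a point $z\in H\setminus F$, some $Sg_i^{-1}$ agrees with $S$ on $F$ and disagrees with it at $z$.
\end{proof}

\paragraph{3.2. Proofs of the theorem and the corollary.}
Let $B$ and $H$ satisfy the hypotheses of Theorem \ref{main}. Fix non-commuting elements $a,b\in B$, a marking $X$ of $H$, and a subset $S\subseteq H$. Put
$$
G_S=\langle X,a_1,b_S\rangle\le B\Wr H\qquad\text{and}\qquad Y_h=(X,a_h,b_S)\quad\text{for } h\in H.
$$
Since $a_h=ha_1h^{-1}$, every $Y_h$ is a marking of $G_S$. We tell these markings apart by the commutator test used in \cite{Osi2}.

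\begin{lem}\label{distinct}
If $Sh^{-1}\ne S$, then $(G_S,Y_h)\ne (G_S,Y_1)$.
\end{lem}

\begin{proof}
For $g\in H$, the element $ga_hg^{-1}=a_{gh}$ fails to commute with $b_S$ exactly when $g\in Sh^{-1}$. So the relations satisfied by $Y_h$ determine the set $Sh^{-1}$.
\end{proof}

\begin{lem}\label{key}
For every group word $w$ in $|X|+2$ letters, there is a finite set $F\subseteq H$ such that every $h\in H$ with $Sh^{-1}\cap F=S\cap F$ satisfies
$$
w(Y_h)=1\iff w(Y_1)=1.
$$
\end{lem}

\begin{proof}
Use (\ref{conj}) to move the letters from $X^{\pm1}$ to the right end of the word. For all $h\in H$, this gives $w(Y_h)=f_ht$ with
$$
f_h=a_{u_1h}^{\alpha_1}\,b_{u_1S}^{\beta_1}\cdots a_{u_\ell h}^{\alpha_\ell}\,b_{u_\ell S}^{\beta_\ell}\in B^H,
$$
where $t,u_i\in H$ and $\alpha_i,\beta_i\in\ZZ$ do not depend on $h$. Let $F=\{u_j^{-1}u_i\mid 1\le i,j\le \ell\}$. The assumption $Sh^{-1}\cap F=S\cap F$ then says that
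$$
u_ih\in u_jS\iff u_i\in u_jS\qquad\text{for all } i,j.
$$
In other words, if $H$ is partitioned into cells according to membership in $u_1S,\ldots,u_\ell S$, then $u_i$ and $u_ih$ lie in the same cell.

An injection from a finite subset of a set into that set always extends to a permutation (of finite support). Applying this to the map $u_i\mapsto u_ih$ inside each cell, we get a permutation $\pi$ of $H$ with
$$
\pi(u_i)=u_ih\qquad\text{and}\qquad \pi(u_iS)=u_iS\qquad\text{for all } i.
$$
The corresponding automorphism of $B^H$ sends $a_{u_i}$ to $a_{u_ih}$ and fixes $b_{u_iS}$, so it sends $f_1$ to $f_h$. Hence $f_h=1$ if and only if $f_1=1$. The lemma follows, since $w(Y_h)=1$ means that $f_h=1$ and $t=1$.
\end{proof}

\begin{prop}\label{crit}
If $S$ is recurrent, then $G_S$ is condensed.
\end{prop}

\begin{proof}
Write $H$ as an increasing union of finite sets, and choose $h_k$ satisfying (\ref{rec}) for the $k$th of them. The points $(G_S,Y_{h_k})$ converge to $(G_S,Y_1)$ by Lemma \ref{key} and differ from it by Lemma \ref{distinct}. Now apply Lemma \ref{one}.
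\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Lemma \ref{exist} and Proposition \ref{crit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{var}]
As in \cite{Osi2}, apply the theorem to a non-abelian $B\in\mathcal U$ and an infinite finitely generated $H\in\mathcal V$. All subgroups of $B\Wr H$ lie in $\mathcal{UV}$, the variety of extensions of $\mathcal U$-groups by $\mathcal V$-groups. For the last claim, take $B$ finite and let $H$ be the free Burnside group of rank $2$ and exponent $665$, which is infinite by Adian's theorem \cite{Adi}.
\end{proof}

\begin{rem}\label{ternary}
Proposition \ref{crit} also covers sets whose orbits are not dense. For example, let $H=\ZZ$ and let $S$ consist of the non-negative integers with no digit $2$ in base $3$. The translate $S-3^k$ agrees with $S$ on the interval $(-3^k/2,\,3^k/2)$, and it differs from $S$ because it contains $-3^k$. Thus $S$ is recurrent, and the $3$-generated group $G_S\le B\Wr\ZZ$ is condensed. The orbit of $S$ is not dense in $2^{\ZZ}$, since $S$ does not contain three consecutive integers.
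\end{rem}

\end{document}
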